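\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\osc}{\mathrm{osc}}

\title[Singularities of the LMCF by the maximum principle]{Hessian estimates for singularities of the Lagrangian mean curvature flow by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short pointwise proof of interior Hessian estimates for Lagrangian mean curvature type equations with supercritical phase. For shrinkers and expanders it yields the theorem of Bhattacharya and Wall, with a better bound. For translators, rotators, and general phases that are convex in the gradient, we show that their statement is false. We prove the estimate under a corrected convexity condition, and we show that this condition is necessary.
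\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $D^2u$. The gradient graph $(x,Du(x))\subset\mathbb C^n$ is a Lagrangian submanifold with metric $g=I+(D^2u)^2$. Its phase $\sum\arctan\lambda_i$ is a potential for its mean curvature \cite{HL}, so the graph moves by \textit{Lagrangian mean curvature flow} when $u_t=\sum\arctan\lambda_i$. Singularities of this flow are modeled on self-similar solutions. The potentials of \textit{shrinkers and expanders}, of \textit{translators}, and of \textit{rotators} satisfy, in this order,
\begin{align}
\sum_{i=1}^n\arctan\lambda_i&=s_1+s_2(x\cdot Du-2u),\label{s}\\
\sum_{i=1}^n\arctan\lambda_i&=t_1+t_2\cdot x+t_3\cdot Du,\label{tran}\\
\sum_{i=1}^n\arctan\lambda_i&=r_1+\frac{r_2}{2}(|x|^2+|Du|^2).\label{rot}
\end{align}
All three are \textit{Lagrangian mean curvature type equations}
\begin{equation}\label{slag}
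\sum_{i=1}^n\arctan\lambda_i=\Theta(x,u,Du).
\end{equation}

\noindent\textbf{Notations.}
\begin{itemize}
\item[I.] Throughout, $n\geq2$ and $B_R=\{|x|<R\}\subset\re^n$. The phase is \textit{supercritical} if $|\Theta|\geq(n-2)\frac\pi2+\delta$. We take $0<\delta\leq1$, which loses nothing, and put
\[
\omega=\frac1\delta+\frac{\osc_{B_R}u}{R^2},\qquad \Phi=\frac{n\pi}2-\Theta .
\]
\item[II.] The \textit{structure conditions} on a $C^2$ function $\Theta(x,z,p)$ are
\begin{equation}\label{struct}
|\Theta_x|,|\Theta_z|,|\Theta_p|\leq\nu_1,\qquad
|\Theta_{xx}|,|\Theta_{xz}|,|\Theta_{xp}|,|\Theta_{zz}|,|\Theta_{zp}|\leq\nu_2 .
\end{equation}
\end{itemize}

For supercritical phase, Bhattacharya and Wall \cite[Theorems 1.1 and 1.2]{BW} state the estimate
\begin{equation}\label{BWest}
|D^2u(0)|\leq\exp\Big[C\csc^{9n-6}(\delta/2)\Big(1+\big(\osc_{B_R}u/R^2\big)^{4n-2}\Big)\Big]
\end{equation}
for \eqref{s}, \eqref{tran}, \eqref{rot}, and for \eqref{slag} whenever $\Theta$ satisfies \eqref{struct} and is convex in $p$. \emph{In this generality the estimate is false}, so we cannot prove it as stated; Section \ref{ex} begins with an explicit counterexample. We prove it in full for \eqref{s}, and for the other equations under a corrected hypothesis that turns out to be necessary. Our bounds have the form $\exp(C\omega^k)$ with $k\leq6$, and any such bound implies \eqref{BWest}.

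\begin{theorem}\label{main0}
Let $u$ be a smooth solution of \eqref{s} on $B_R$ with $|\Theta|\geq(n-2)\frac\pi2+\delta$. Then
\[
|D^2u(0)|\leq\exp\big(C(n)\,\omega^2\big).
\]
\end{theorem}

For the general equation, the function that has to be convex in $p$ is $\cot\Phi$.

\begin{theorem}\label{main1}
Let $u$ be a smooth solution of \eqref{slag} on $B_R$, where $\Theta\in C^2$. Suppose that at the points $(x,u(x),Du(x))$ we have $\Theta\geq(n-2)\frac\pi2+\delta$, the bounds \eqref{struct}, and
\begin{equation}\label{cond}
\Theta_{pp}+2\kappa\,\Theta_p\otimes\Theta_p\geq0,\qquad\text{where }\kappa=\cot\max\{\Phi,\delta\}.
\end{equation}
Then
\[
|D^2u(0)|\leq\exp\big(C\omega^4\big),
\]
where $C$ depends only on $n,\nu_1,\nu_2$ and $\max\{R,1\}$.
\end{theorem}

For negative phase one applies this to $-u$, whose phase is $-\Theta(x,-z,-p)$. The dependence on large $R$, which is absent from \cite{BW}, cannot be avoided (Remark \ref{largeR}).

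Since $(\cot\Phi)_{pp}=\csc^2\Phi\,(\Theta_{pp}+2\cot\Phi\,\Theta_p\otimes\Theta_p)$, condition \eqref{cond} is the convexity of $\cot\Phi$ in $p$ wherever $\Phi\geq\delta$. It holds for every phase $\Theta(x,z)$. It also holds for every $\Theta\geq(n-1)\frac\pi2$ that is convex in $p$. If $\Theta$ is convex in $p$ and \eqref{cond} fails at some point, then $\kappa=\cot\Phi<0$ there. For analytic $\Theta$, the next theorem then rules out any Hessian estimate at that point.

\begin{theorem}\label{main2}
Let $\Theta$ be real analytic near $P=(0,z_0,p_0)$. Suppose that at $P$ we have $0<\Phi<\pi$, and that $\Theta_{pp}+2\cot\Phi\,\Theta_p\otimes\Theta_p$ has a negative eigenvalue. Then for each neighborhood $U$ of $P$ there are $R>0$ and smooth solutions $u^\epsilon$ of \eqref{slag} on $B_R$ such that $(x,u^\epsilon,Du^\epsilon)\in U$ and $|D^2u^\epsilon(0)|\to\infty$ as $\epsilon\to0$.

In particular, \eqref{BWest} fails for \eqref{tran} whenever $t_3\neq0$, and for \eqref{rot}, with a suitable $r_1$, whenever $r_2\neq0$.
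\end{theorem}

\begin{remark}\label{sol}
For a translator, \eqref{cond} means that $t_3=0$ or $\Theta\geq(n-1)\frac\pi2$, and Theorem \ref{main1} then applies with $\nu_1=|t_2|+|t_3|$. For a rotator, \eqref{cond} means that $r_2\geq0$ and $1+2\kappa r_2|Du|^2\geq0$. The proof then gives $|D^2u(0)|\leq\exp(C\omega^6)$, with $C$ depending only on $n$, $r_2$ and $\max\{R,1\}$.
\end{remark}

For constant phase, Hessian estimates were proved by integral methods by Warren-Yuan \cite{WY}, Chen-Warren-Yuan \cite{CWY} and Wang-Yuan \cite{WaY}, and by compactness by Li \cite{Li}. Warren-Yuan \cite{WY8} gave a pointwise proof under a flatness assumption. Shankar \cite{Sh} used Korevaar's cutoff \cite{K} to prove a doubling inequality, and concluded by compactness and the theorems of Alexandrov and Savin. Ding \cite{D1} and Mooney-Shankar \cite{MS} obtained bounds with a linear exponent, sharper than ours, from mean value and weak Harnack inequalities for supersolutions. Phases $\Theta(x)$ were treated by Bhattacharya \cite{AB}, Zhou \cite{Z} and Ding \cite{D2}.

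For phases that depend on the gradient, convex solutions were studied by Bhattacharya-Shankar \cite{BS} and Bhattacharya-Wall \cite{BW1}. The argument of \cite{BW} combines a Jacobi inequality for $\log\sqrt{1+\lambda_1^2}$, its viscosity and integral forms, a rotation of the graph, a local maximum principle, and a Sobolev inequality. Bhattacharya-Shankar-Wall-Yepez \cite{BSWY} use the same Jacobi inequality with the Michael-Simon inequalities. Our examples also contradict \cite[Theorem 1.1]{BSWY}; see Remark \ref{gap}.

Our estimates use only calculus at an extremum. We replace the largest eigenvalue by one entry of the resolvent,
\[
G(x,\sigma)=e\cdot(I+\sigma D^2u(x))^{-1}e,
\]
where $e$ is a fixed unit vector. This function is smooth, and it is a supersolution of the linearized equation up to an error that is bounded uniformly in $\sigma$. We compare it with a cutoff and minimize in $x$ and $\sigma$ together. There is no integration, no compactness, and no discussion of multiple eigenvalues or of the case $n=2$.

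Several ingredients are borrowed. The function $G$ is a second derivative of the Legendre transform of $|x|^2/2+\sigma u$, so it encodes a small Lewy-Yuan rotation \cite{Y}. Bounding $D^2u$ through a positive supersolution in that picture is the approach of \cite{BS,MS}. Lemma \ref{trig} is a form of Takahashi's tan-concavity \cite{T}, which refines \cite{Y,CPW}. The cutoff is modeled on Korevaar's. For $n=2$, equation \eqref{slag} reads $\det(D^2u-\cot\Phi\,I)=\csc^2\Phi$. The convexity of $\cot\Phi$ is then the weak form of the Ma-Trudinger-Wang condition \cite{MTW}, and our examples are of Heinz-Lewy type \cite{Sch}; compare Qiu-Tao \cite{QT} for the special Lagrangian curvature equation. The proof of Theorem \ref{main2} adapts the Cauchy-Kovalevskaya construction of Wang-Yuan \cite{WdY}.

\section{Preliminaries}\label{prel}

The function $r^{-2}u(rx)$, with $r=R/2$, solves \eqref{slag} on $B_2$ with phase $\Theta(rx,r^2z,rp)$. This scaling preserves $\omega$, $D^2u(0)$ and \eqref{cond}, and it multiplies $\nu_1,\nu_2$ by at most $\max\{1,r^4\}$. In Sections \ref{prel}--\ref{proofs} we therefore take $R=2$ and $\Theta\geq(n-2)\frac\pi2+\delta$, unless we say otherwise. We work on $\overline{B_1}$ and put
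\[
N=\frac1\delta+\max_{\overline{B_1}}|Du|,\qquad \theta(x)=\sum_{i=1}^n\arctan\lambda_i,\qquad L=g^{ij}\pd_{ij}-\Theta_{p_k}\pd_k .
\]
Subscripts on scalar functions other than eigenvalues denote derivatives in $x$. A vector in a subscript is contracted after differentiating, as in $u_{k\zeta\zeta}=u_{kij}\zeta_i\zeta_j$. We write $|V|_g^2=g_{ij}V_iV_j$ and $|\nabla_gf|^2=g^{ij}f_if_j$.

Write $\lambda_i=\cot\varphi_i$ with $\varphi_i\in(0,\pi)$. Then $\sum\varphi_i=\Phi\leq\pi-\delta$, and so
\begin{equation}\label{semi}
\lambda_i>-\cot\delta>-1/\delta .
\end{equation}

\begin{lemma}\label{trig}
If $a_i>0$ and $\sum a_i<\pi$, then for all real $\tau_i$,
\[
\sum\tau_i^2\cot a_i\geq\Big(\sum\tau_i\Big)^2\cot\Big(\sum a_i\Big).
\]
\end{lemma}

\begin{proof}
By induction it is enough to treat two terms. The difference of the two sides, multiplied by $\sin(a_1+a_2)>0$, is then
\[
\tau_1^2\frac{\sin a_2}{\sin a_1}+\tau_2^2\frac{\sin a_1}{\sin a_2}-2\tau_1\tau_2\cos(a_1+a_2)\geq2|\tau_1\tau_2|-2|\tau_1\tau_2|=0.\qedhere
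\]
\end{proof}

Let $e$ be a unit eigenvector of $D^2u(0)$ for the eigenvalue $\lambda_1(0)$. For $0\leq\sigma\leq\delta/(2n)$, define
\[
Q=(I+\sigma D^2u)^{-1},\qquad \zeta=Qe,\qquad \xi=\sigma D^2u\,\zeta=e-\zeta,\qquad G=e\cdot Qe .
\]
By \eqref{semi}, the eigenvalues $q_i=(1+\sigma\lambda_i)^{-1}$ of $Q$ satisfy
\begin{equation}\label{q}
0<q_i\leq1+2\sigma/\delta\leq2 .
\end{equation}
It follows that $G>0$ and
\begin{equation}\label{size}
|\zeta|^2\leq2G\leq4,\qquad|\xi|\leq1,\qquad|\sigma\zeta|_g^2=\sigma^2|\zeta|^2+|\xi|^2\leq2 .
\end{equation}

\section{Jacobi inequality}

The following inequality for $G$ takes the place of the usual Jacobi inequality.

\begin{lemma}\label{jac}
For $0<\sigma\leq\delta/(2n)$ we have $G_k=-\sigma u_{k\zeta\zeta}$ and
\[
g^{ij}G_{ij}\leq-\sigma\big[\theta_{\zeta\zeta}+2\cot(\Phi+n\sigma)\,\theta_\zeta^2\big].
\]
\end{lemma}

\begin{proof}
Diagonalize $D^2u$ at the given point, and let $T_{jk}=\sqrt{g^{jj}g^{kk}}\,u_{jk\zeta}$. The identity $\theta_k=g^{ij}u_{ijk}$ and its derivative give
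\[
\theta_\zeta=\sum_jT_{jj},\qquad
\theta_{\zeta\zeta}=\sum_kg^{kk}u_{kk\zeta\zeta}-2\sum_{j,k}\lambda_jT_{jk}^2 .
\]
From $\pd_kQ=-\sigma Q(D^2u_k)Q$ we get
\[
G_k=-\sigma u_{k\zeta\zeta},\qquad G_{kk}=-\sigma u_{kk\zeta\zeta}+2\sigma^2\sum_jq_ju_{jk\zeta}^2 .
\]
Eliminating the fourth derivatives, we find
\[
g^{ij}G_{ij}=-\sigma\theta_{\zeta\zeta}-2\sigma\sum_{j,k}\big[\lambda_j-\sigma q_j(1+\lambda_j^2)\big]T_{jk}^2 .
\]
The bracket equals $\frac{\lambda_j-\sigma}{1+\sigma\lambda_j}=\cot a_j$, where $a_j=\varphi_j+\arctan\sigma$ and
\[
\sum a_j\leq\Phi+n\sigma\leq\pi-\delta/2 .
\]
The terms with $j\neq k$ have a nonnegative sum, because $T$ is symmetric and $\cot a_j+\cot a_k>0$. By Lemma \ref{trig}, the terms with $j=k$ add up to at least $\cot(\Phi+n\sigma)\theta_\zeta^2$.
\end{proof}

\begin{corollary}\label{LG}
Under the hypotheses of Theorem \ref{main1}, if $0<\sigma\leq1/(2nN)$, then
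\[
LG\leq C(n,\nu_1,\nu_2)N^2\quad\text{in }B_1 .
\]
\end{corollary}

\begin{proof}
The derivative of $(x,u,Du)$ in the direction $\sigma\zeta$ is $(\sigma\zeta,\sigma u_\zeta,\xi)$, and $\sigma u_{\zeta\zeta}=\zeta\cdot\xi$. Since $\sigma N\leq1$, the chain rule, \eqref{struct} and \eqref{size} give
\[
\sigma\theta_\zeta=\Theta_p\cdot\xi+O(\sigma N),\qquad
\sigma^2\theta_{\zeta\zeta}=\Theta_{pp}(\xi,\xi)-\sigma\,\Theta_p\cdot DG+O(\sigma N).
\]
We also have $|\kappa|\leq N$ and
\[
\cot(\Phi+n\sigma)\geq\kappa-n\sigma\csc^2(\delta/2)\geq\kappa-C\sigma N^2 .
\]
Lemma \ref{jac} now yields
\[
\sigma LG\leq-\big[\Theta_{pp}(\xi,\xi)+2\kappa(\Theta_p\cdot\xi)^2\big]+C\sigma N^2,
\]
and the bracket is nonnegative by \eqref{cond}.
\end{proof}

\section{Gradient estimate and cutoff}

For $x\in B_1$ and $|h|=1$, \eqref{semi} gives $Du(x)\cdot h\leq u(x+h)-u(x)+1/(2\delta)$. Hence $N\leq4\omega$. Since $\lambda_n\geq-N$, it remains to bound $\lambda_1(0)$ in terms of $N$.

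Both proofs use the cutoff
\[
\psi=\frac18\Big(3-4|x|^2+\frac{u_e}N\Big).
\]
It satisfies $\psi<0$ on $\pd B_1$, $\psi<\frac12$ on $\overline{B_1}$, and $\psi(0)>\frac14$. Its gradient is given by
\begin{equation}\label{Dpsi}
\sigma D\psi=\frac{(Q^{-1}-I)e}{8N}-\sigma x .
\end{equation}
Differentiating \eqref{slag} once gives $Lu_e=\Theta_x\cdot e+\Theta_zu_e$, so
\begin{equation}\label{Lpsi}
L\psi=-\sum_ig^{ii}+\Theta_p\cdot x+\frac{\Theta_x\cdot e+\Theta_zu_e}{8N}.
\end{equation}
Under \eqref{struct} we thus have $|L\psi|\leq C(n,\nu_1)$.

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\beta=cN^{-4}$, where $0<c\leq1/(100n)$ will be fixed below. We claim that
\begin{equation}\label{claim}
Z(x,\sigma):=G(x,\sigma)+\sigma^\beta-\psi(x)\geq0\qquad\text{on }\overline{B_1}\times[0,2^{-1/\beta}].
\end{equation}
This proves the theorem. Indeed, at $x=0$ and $\sigma=8^{-1/\beta}$ it gives $(1+\sigma\lambda_1(0))^{-1}\geq\frac18$, and so $\lambda_1(0)\leq7\cdot8^{N^4/c}$.

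In the range of \eqref{claim} we have $\sigma\leq\beta^2$. Hence $\sigma N\leq\beta$, and Corollary \ref{LG} applies. The function $Z$ is positive where $|x|=1$, where $\sigma=0$ (there $G=1$), and where $\sigma^\beta=\frac12$. If the claim fails, $Z$ therefore has a negative interior minimum. Let a prime denote $\sigma\pd_\sigma$, the derivative in $\log\sigma$. At the minimum,
\begin{equation}\label{crit}
G<\tfrac12,\qquad DG=D\psi,\qquad -G'=\beta\sigma^\beta\leq\tfrac\beta2 .
\end{equation}
We estimate three entries of the Hessian of $Z$ in the variables $(x,\log\sigma)$ at this point, using the vector $V=\sigma\zeta$.

\smallskip
\noindent\textit{Step 1. The direction $V$.} Since $DZ=0$ and $D^2Z\geq0$, we get from \eqref{size}, Corollary \ref{LG} and \eqref{Lpsi} that
\[
Z_{VV}\leq|V|_g^2\,g^{ij}Z_{ij}\leq2LZ\leq C_0N^2,\qquad C_0=C_0(n,\nu_1,\nu_2).
\]

\noindent\textit{Step 2. The direction $\log\sigma$.} We have $Q'=Q^2-Q$, and so $Q''=-Q'+2Q^2(Q-I)$. By \eqref{q} and \eqref{crit},
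\[
Z''=G''+\beta^2\sigma^\beta\leq-G'+16\sigma N+\beta^2\leq17\beta .
\]

\noindent\textit{Step 3. The mixed derivative.} From $G_k=-\sigma u_{k\zeta\zeta}$ we get $G_k'=G_k-2\sigma u_{k\zeta\zeta'}$. Contract this with $\zeta$. By the symmetry of $D^3u$, only the gradient of $G$ remains:
\[
G'_\zeta=DG\cdot(\zeta+2\zeta')=D\psi\cdot(2Q^2-Q)e .
\]
Now use \eqref{Dpsi}, the identity $(Q^{-1}-I)(2Q^2-Q)=Q-I-2Q'$, and \eqref{crit}:
\[
Z'_V=\frac{G-1-2G'}{8N}-\sigma x\cdot(2Q^2-Q)e\leq\frac{-\frac12+\beta+48\sigma N}{8N}\leq-\frac1{32N}.
\]

The Hessian at a minimum is nonnegative, so
\[
\frac1{(32N)^2}\leq(Z'_V)^2\leq Z_{VV}\,Z''\leq\frac{17C_0c}{N^2}.
\]
This is false once $c=c(n,\nu_1,\nu_2)$ is small, and \eqref{claim} follows.
\end{proof}

For the rotators of Remark \ref{sol}, the quantities in \eqref{struct} are bounded on $B_1$ in terms of $r_2$, except that $|\Theta_p|\leq CN$. The proof of Corollary \ref{LG} then gives $LG\leq CN^4$, and \eqref{Lpsi} gives $|L\psi|\leq CN$. The argument above applies with $\beta=cN^{-6}$.

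Shrinkers and expanders need not satisfy \eqref{cond}. For them $\Theta_p=s_2x$ vanishes at the origin, and adding $(x\cdot e)^2$ to $G$ absorbs the defect. One value of $\sigma$ is then enough.

\begin{proof}[Proof of Theorem \ref{main0}]
Here $C$ depends only on $n$. Replacing $(u,s_1)$ by $(-u,-s_1)$ if necessary, we take the phase to be positive.

\smallskip
\noindent\textit{Step 1. Scaling.} Start with the original radius $R$, and suppose that $|s_2|R^2>1$. Let $w=u-u(0)$ and $\rho=|s_2|^{-1/2}<R$. The phase oscillates by at most $\pi$, so $|x\cdot Dw-2w|\leq\pi\rho^2$. Thus the radial derivative of $w/|x|^2$ is at most $\pi\rho^2/|x|^3$ in absolute value. Integrating out to radius $R$ gives
\[
|w(x)|\leq|x|^2\,\frac{\osc_{B_R}u}{R^2}+\frac{\pi\rho^2}2 .
\]
Replacing $R$ by $\rho$ therefore multiplies $\omega$ by at most $2+\pi$. So we may assume $|s_2|R^2\leq1$. After scaling, $R=2$ and $|s_2|\leq1$, and \eqref{Lpsi} gives $|L\psi|\leq C$.

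\smallskip
\noindent\textit{Step 2. A supersolution.} Fix $\sigma=\delta/(2n)$ and let $W=G+(x\cdot e)^2$. Differentiating \eqref{s}, we find
\[
\theta_\zeta=s_2\big(\sigma^{-1}x\cdot(e-\zeta)-Du\cdot\zeta\big),\qquad-\sigma\theta_{\zeta\zeta}=s_2\,x\cdot DG .
\]
By Lemma \ref{jac} and \eqref{size},
\[
LG\leq2\sigma\cot(\delta/2)\,\theta_\zeta^2\leq CN^2\big((x\cdot e)^2+|\zeta|^2\big)\leq CN^2W .
\]
Next, $L(x\cdot e)^2=2g^{ij}e_ie_j-2s_2(x\cdot e)^2$, and in a basis of eigenvectors
\[
g^{ij}e_ie_j=\sum_i\frac{(1+\sigma\lambda_i)^2}{1+\lambda_i^2}\zeta_i^2\leq2|\zeta|^2\leq4G .
\]
Hence $LW\leq CN^2W$.

\smallskip
\noindent\textit{Step 3. The maximum principle.} Let $\eta=\exp(A\psi)-1$, where $A=KN^2$ and $K\geq4$. Then $\eta(0)\geq1$, and $\eta/W$ attains a positive maximum $\mu$ inside $B_1$. The function $\eta-\mu W$ has a maximum at the same point, so $L\eta\leq\mu LW\leq CN^2\eta$ there. This gives
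\[
A^2|\nabla_g\psi|^2\leq CA+CN^2 .
\]
Fix $K=K(n)$ so large that this forces $|\nabla_g\psi|\leq1/(32N)$. By \eqref{Dpsi} and \eqref{size},
\[
\frac{1-G}{8N}-\sigma x\cdot\zeta=D\psi\cdot\sigma\zeta\leq\frac1{16N}.
\]
Since $\sigma\leq\frac14$, we get $\frac12\leq G+2N\sqrt{2G}$. So $W\geq G\geq1/(64N^2)$ at the maximum point, and
\[
1+\sigma\lambda_1(0)=\frac1{W(0)}\leq\mu\leq64N^2\exp(KN^2/2).
\]
As $1/\sigma\leq2nN$ and $N\leq4\omega$, the theorem follows.
\end{proof}

\section{Counterexamples}\label{ex}

\subsection*{An explicit example}
Let $n=2$ and $\epsilon>0$. Let $f'$ be the inverse function of $p\mapsto\epsilon p+p^3/24$, with $f(0)=0$, and set
\[
u=f\big(x_1-\tfrac12x_2^2\big)-\tfrac12x_2^2 .
\]
With $p_1=u_1=f'$ and $m=\epsilon+p_1^2/8$, we have
\[
u_{11}=\frac1m,\qquad u_{12}=-\frac{x_2}m,\qquad u_{22}=\frac{x_2^2}m-(1+p_1).
\]
The phase is the argument of $1-\det D^2u+i\Delta u$. Near the origin, $u$ therefore solves \eqref{slag} with
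\[
\Theta(x,z,p)=\arctan\frac{1+x_2^2-m(1+p_1)}{1+p_1+m},\qquad m=\epsilon+\frac{p_1^2}8 .
\]
This is a smooth function of $(\epsilon,x_2,p_1)$ near $0$. For $\epsilon=x_2=0$ it equals
\[
\frac\pi2-\arctan\frac{p_1^2}8-\arctan(1+p_1)=\frac\pi4-\frac{p_1}2+\frac{p_1^2}8+O(p_1^3).
\]
On $B_R$ we have $|u_1|^3\leq24(R+R^2)$ for every $\epsilon$. Fix $R$ small. For all small $\epsilon$, on the resulting range of $(x_2,p_1)$, the function $\Theta$ is convex in $p$, is at least $\pi/8$, and satisfies \eqref{struct} with fixed constants. The oscillation of $u$ is uniformly bounded. But $u_{11}(0)=1/\epsilon$, which contradicts \eqref{BWest}. For $n\geq3$, add $\frac K2\sum_{i\geq3}x_i^2$ with $K$ large.

\begin{remark}\label{gap}
The error in \cite{BW} is in Step 2.1 of the proof of its Lemma 3.1 (we refer to the arXiv version). The component $H^1=\sum_ih_{ii1}$ of the mean curvature is taken there to be $g^{11}\theta_1$, whereas it equals $\sqrt{g^{11}}\,\theta_1$. With the correct value, the term being estimated has size $\lambda_1\lambda_n\Theta_{p_1}^2$, which has no lower bound when $\lambda_n<0$.
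\end{remark}

\begin{remark}\label{largeR}
The constant in Theorem \ref{main1} must depend on $R$ when $R$ is large. Take $u=f(x_1)+\frac K2\sum_{i\geq2}x_i^2$, where now $f'=R\arctan(Rx_1)$ and $K=K(n)$ is large. The phase is a constant minus $\arctan(R^{-2}+x_1^2)$. It is supercritical with $\delta=1$, and it satisfies \eqref{struct} and \eqref{cond} uniformly in $R$. Here $\omega\leq C(n)$, while $u_{11}(0)=R^2$.
\end{remark}

\subsection*{Necessity of the convexity condition}

\begin{proof}[Proof of Theorem \ref{main2}]
Subtract an affine function from $u$ and rotate the coordinates, changing $\Theta$ accordingly. We may then assume that $P=0$ and that $\phi(y_1)=\Phi(0,0,(y_1,0,\dots,0))$ satisfies $(\cot\phi)''(0)<0$. Choose $K$ so large that $\gamma=(n-2)(\frac\pi2-\arctan K)$ is less than $\phi(0)$, and that $h=-\cot(\phi-\gamma)$ satisfies $h''(0)>0$.

\smallskip
\noindent\textit{Step 1. The partial Legendre transform.} Write $F(M)=\operatorname{tr}\arctan M$ and $y=(y_1,\hat y)$. If $v(y)$ satisfies $v_{11}>0$ on a cube, define $u$ by
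\[
x=(v_1,\hat y),\qquad u(x)=y_1v_1-v .
\]
Then $Du=(y_1,-D_{\hat y}v)$ and $u_{11}=1/v_{11}$. Computing the Jacobian of $y\mapsto x+iDu$ in two ways gives
\[
v_{11}\det(I+iD^2u)=i\det(I-iD^2v).
\]
So $F(D^2u)+F(D^2v)=\frac\pi2$ modulo $2\pi$. The left side is a continuous function of the matrix $D^2v$ on the half-space $\{v_{11}>0\}$, and it equals $\frac\pi2$ at diagonal matrices. Hence it always equals $\frac\pi2$, and $u$ solves \eqref{slag} provided that
\begin{equation}\label{veq}
F(D^2v)+\Theta\big((v_1,\hat y),\,y_1v_1-v,\,(y_1,-D_{\hat y}v)\big)=\frac\pi2 .
\end{equation}

\noindent\textit{Step 2. A Cauchy problem.} On $\{y_n=0\}$, prescribe
\[
v=\frac\epsilon2y_1^2-\frac K2\sum_{1<i<n}y_i^2+b|y|^4,\qquad v_n=0 .
\]
When $\epsilon=b=0$, along the $y_1$-axis we have $v=0$, $Dv=0$ and $D^2v=\operatorname{diag}(0,-K,\dots,-K,v_{nn})$. There \eqref{veq} reduces to $v_{nn}=h(y_1)$. Since $\pd F/\pd v_{nn}>0$, equation \eqref{veq} can be solved analytically for $v_{nn}$ near these data. The Cauchy-Kovalevskaya theorem, with $\epsilon$ and $b$ as additional variables, gives a solution $v$ that is analytic in $(y,\epsilon,b)$ near $0$. At $y=0$ it satisfies $v=0$, $Dv=0$, and
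\[
v_{11}=\epsilon,\qquad Dv_{11}=0,\qquad D^2v_{11}=\operatorname{diag}(24b,8b,\dots,8b,v_{11nn}).
\]
Moreover, $v_{11nn}(0)\to h''(0)>0$ as $(\epsilon,b)\to0$.

\smallskip
\noindent\textit{Step 3. Conclusion.} Fix a small $b>0$. There are $a,r>0$ such that $v_{11}\geq\epsilon+a|y|^2$ on $[-r,r]^n$ for all small $\epsilon>0$. On this cube $(x,u,Du)=O(r)$, so these points lie in $U$ if $r$ is small. We have $\pm v_1(\pm r,0)\geq ar^3/3$, and $D^2v$ is bounded uniformly in $\epsilon$. The image of the cube under $y\mapsto x$ therefore contains a ball $B_R$ that does not depend on $\epsilon$. On this ball $u$ is a smooth solution of \eqref{slag} with $u_{11}(0)=1/\epsilon$.

For \eqref{tran} with $t_3\neq0$, choose $p_0$ so that $\Phi(P)=3\pi/4$. The matrix in the theorem is then $-2t_3\otimes t_3$. For \eqref{rot} with $r_2\neq0$, choose $p_0$ with $2|r_2||p_0|^2>1$, and then $r_1$ so that $\Phi(P)=3\pi/4$. The matrix is then $r_2I-2r_2^2\,p_0\otimes p_0$. In both cases it has a negative eigenvalue.
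\end{proof}

\end{document}
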